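\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Rem}[Thm]{Remark}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\git{{\mathbb G}}
\def\pit{{\mathbb P}}
\def\qb{{\overline{\mathbb Q}}}
\def\fb{{\overline{\mathbb F}}}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\def\wG{\widetilde{\Griff}}

\begin{document}
\title{Infinite torsion on varieties with trivial rational Chow group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
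\noindent We show that the total Chow group of a smooth projective complex variety can have finite rank without being finitely generated. For every $n\geq 2$, we construct a fourfold over a number field whose total Chow group has finite rank and whose Griffiths group contains infinitely many independent classes of order $n$. The dimension is the smallest possible. We also show that a product of three very general Enriques surfaces has infinite Griffiths group.
\end{abstract}

\section{Introduction}
\noindent Following Diaz \cite{D1}, call a smooth projective variety $X$ over $\cit$ {\em Chow-trivial} if $CH^{*}(X)_{\qit}$ is finite-dimensional. For such a variety, the cycle class map
\[ \cl: CH^{i}(X) \to H^{2i}(X,\zit(i)) \]
is an isomorphism after tensoring with $\qit$, and one would like to know how much of this survives integrally. The cokernel is finite, and Diaz showed that it need not vanish: the integral Hodge conjecture fails for some products of two Enriques surfaces over number fields (see \cite{HN} for more on these products). The kernel is the Griffiths group $\Griff^{i}(X)$, and it is finite exactly when $CH^{i}(X)$ is finitely generated. Our main result is that it can be infinite.

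\begin{Thm}\label{main} For every $n\geq 2$, there is a Chow-trivial fourfold $V$, defined over a number field, such that each of the groups $\Griff^{3}(V)\subset CH^{3}(V)$ and $H^{4}_{nr}(V,\zit/n)$ contains $(\zit/n)^{\oplus\infty}$.
\end{Thm}

\noindent This is optimal in the following sense.

\begin{Cor}\label{cor}
\begin{enumerate}[label=(\alph*)]
\item There is a Chow-trivial variety $X$ of dimension $d$ with $CH^{i}(X)$ not finitely generated if and only if $3\leq i\leq d-1$.
\item An Abelian group embeds in the kernel of the cycle class map of some Chow-trivial variety if and only if it is countable and of finite exponent. The variety may be taken to be a fourfold, or alternatively to be rational, and in both cases to be defined over a number field.
\end{enumerate}
\end{Cor}

\noindent The phenomenon also occurs on familiar varieties. It is enough to add one factor to the products considered in \cite{D1}.

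\begin{Thm}\label{enr} If $S_{1},S_{2},S_{3}$ are very general complex Enriques surfaces, then $\Griff^{5}(S_{1}\times S_{2}\times S_{3})$ is infinite.
\end{Thm}

\noindent In particular, the torsion Chow motives studied in \cite{GO}, \cite{Vis}, \cite{HN} can have infinite Chow groups over $\cit$.

Theorem \ref{main} should also be compared with what is known without Chow-triviality. Infinite Chow groups modulo a prime were first found by Schoen \cite{Scho}; see \cite{T}, \cite{D2}, \cite{Sca} for later examples, and for the infinite $\ell$-torsion in Chow groups that one obtains on multiplying them by a very general elliptic curve. The first Griffiths groups with infinite $n$-torsion are due to Schreieder \cite{Schr} for $n=2$ and to Alexandrou \cite{A} in general. Their varieties are fivefolds with an Abelian threefold as a factor, so their Chow groups have uncountable rank. They also depend on transcendental parameters, whose number Scavia \cite{Sca} reduced to one for primes $n>5$. Theorem \ref{main} removes the last parameter and lowers the dimension to $4$. No threefold can have this property, since $\Griff^{2}$ has finite $n$-torsion by the Merkurjev--Suslin theorem.

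Our fourfold is birational to a quotient of a product of four curves. We take unramified classes of degree $3$ on a product $A$ of three elliptic curves, multiply them by a class of degree $1$ coming from the multiple fibers of an elliptic surface, and transfer the result to $V$. The quotient is designed to kill the transcendental part of the motive of $A$ rationally but not integrally. To see that infinitely many classes survive, we show that no open subgroup of the absolute Galois group fixes them all.

Several ingredients are borrowed. The use of the Galois action against the coniveau filtration goes back to Bloch--Esnault \cite{BE} and Schoen \cite{Scho}. Cup products are detected by Gabber's degeneration method \cite{G}, as in \cite{CT2} and \cite{D1}, and multiplication by a torsion class on a surface is the mechanism of \cite{Schr}. Our cycles on $A$ come from genus $3$ curves of the kind used in \cite{BST} and \cite{D2}. We let them degenerate totally, a situation in which Ceresa classes were studied in \cite{Z} and \cite{CEL}. Shnidman--Sweeting \cite{SS} have recently combined semistable reduction with chains of isogenies to obtain Griffiths groups of infinite rank. The integral statement that we need is proved directly in Section \ref{tate}.

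We do not know whether a product of {\em two} Enriques surfaces can have infinite Griffiths group.

\section{Chow-trivial varieties}
We first record what holds for every Chow-trivial variety. None of it is new.

\begin{Lem}\label{basic} Let $X$ be Chow-trivial of dimension $d$.
\begin{enumerate}[label=(\alph*)]
\item The odd Betti numbers of $X$ vanish, and $CH^{*}(X\times X')_{\qit}=CH^{*}(X)_{\qit}\otimes CH^{*}(X')_{\qit}$ for every smooth projective $X'$.
\item Algebraic and rational equivalence agree on $X$. The kernel $\Griff^{i}(X)$ of $\cl$ is countable and of finite exponent.
\item $\Griff^{i}(X)=0$ for $i\leq 2$ and for $i=d$.
\end{enumerate}
\end{Lem}
\begin{proof} The rational motive of $X$ is a sum of Lefschetz motives (\cite{Via}; see \cite{D1} Theorem 2.1). This gives (a), as well as a relation $N\Delta_{X}=\sum a_{j}\times b_{j}$ in $CH^{d}(X\times X)$ with $N>0$. Hence $N$ kills all homologically trivial classes. The algebraically trivial classes form a divisible group, so they vanish. Cycles modulo algebraic equivalence form a countable group, whence (b). Part (c) is classical for $i=0,1,d$, and is \cite{BS} Theorem 1 for $i=2$.
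\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{main}] The conditions are necessary by Lemma \ref{basic}. For (a), apply the projective bundle formula to $V\times\pit^{d-4}$. For (b), a countable group killed by $n$ is a direct sum of cyclic groups, so it embeds in $(\zit/n)^{\oplus\infty}$. To get a rational variety, embed $V$ in $\pit^{9}$ and blow it up.
\end{proof}

\noindent We will often use the equality $CH_{*}(X/G)_{\qit}=CH_{*}(X)_{\qit}^{G}$ for a finite group $G$ (\cite{F} Example 1.7.6).

\begin{Lem}\label{quot} Let $\rho$ be an automorphism of order $3$ of a smooth projective variety $X$. Suppose that $CH^{*}(X)_{\qit}^{\rho}$ is finite-dimensional and that every component of the fixed locus is Chow-trivial. Then $X/\rho$ has a Chow-trivial resolution.
\end{Lem}
\begin{proof} Blow up the fixed locus. The new fixed components are the projectivized eigenbundles $\pit(N_{\omega})$ of the old normal bundles, where $\omega$ runs over the primitive cube roots of unity. By the blow-up and projective bundle formulas, both hypotheses are preserved. The normal bundle of $\pit(N_{\omega})$ is an extension of $\mathcal{O}(-1)$ by $\mathcal{H}om(\mathcal{O}(-1),N_{\omega^{2}})$, and $\rho$ acts on both by $\omega$. So after a second blow-up the fixed locus is a divisor. The quotient is then smooth, and its rational Chow group is finite-dimensional.
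\end{proof}

\section{Unramified cohomology}
Fix $m\geq 2$ and put $\Lambda=\zit/m$. Cohomology is \'etale or Galois cohomology with coefficients in $\Lambda$ unless other coefficients are shown. A fixed primitive $m$-th root of unity $\zeta$ identifies $\mu_{m}$ with $\Lambda$, and $(f)\in H^{1}(F)$ denotes the Kummer class of $f\in F^{*}$.

For $X$ smooth and projective over an algebraically closed field $k$ of characteristic $0$, the unramified cohomology is $H^{i}_{nr}(X)=H^{0}(X,\mathcal{H}^{i}_{X}(\Lambda))\subset H^{i}(k(X))$. We use the following standard properties (\cite{BlO}, \cite{CT1}):
\begin{enumerate}[label=(\alph*)]
\item $H^{i}_{nr}(X)$ depends only on $k(X)$, and is unchanged by algebraically closed extensions of $k$. Unramified classes are preserved by cup products, restrictions and corestrictions.
\item A class defined off a closed subset of codimension $\geq 2$ is unramified.
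\item A class in $H^{i}(X)$ that vanishes in $H^{i}(k(X))$ is Zariski-locally zero. It therefore vanishes at every point of $X$ with values in a field.
\end{enumerate}
The next result is a special case of the relation between degree $4$ unramified cohomology and torsion cycles found by Voisin \cite{Voi} and Ma \cite{Ma}.

\begin{Thm}\label{key} Let $V$ be a Chow-trivial fourfold and $\wG(V)=H^{1}(V,\mathcal{H}^{4}_{V}(\zit))$. There is a surjection $\wG(V)\to\Griff^{3}(V)$ with finite kernel, and $H^{4}_{nr}(V,\zit/m)\cong\wG(V)[m]$ for all $m$.
\end{Thm}
\begin{proof} The sheaves $\mathcal{H}^{q}_{V}(\zit)$ vanish for $q>4$. By \cite{CTV} Th\'eor\`eme 3.1 and Proposition 3.3, the sheaf $\mathcal{H}^{4}_{V}(\zit)$ is torsion-free and, since $CH_{0}(V)=\zit$, has no nonzero global sections. The second assertion thus follows from the exact sequence
\[ 0\to\mathcal{H}^{4}_{V}(\zit)\xrightarrow{m}\mathcal{H}^{4}_{V}(\zit)\to\mathcal{H}^{4}_{V}(\zit/m)\to 0. \]
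In the Bloch--Ogus spectral sequence, $E_{2}^{1,4}=\wG(V)$, and $E_{2}^{3,3}$ is the group of $1$-cycles modulo algebraic equivalence. The only possibly nonzero differential involving either term is $d_{2}:E_{2}^{1,4}\to E_{2}^{3,3}$. So its image is $\Griff^{3}(V)$, and its kernel is a subquotient of the finite group $H^{5}(V,\zit)$.
\end{proof}

\section{Cycles on a product of Tate curves}\label{tate}
\begin{Not} Assume that $8\mid m$. Let $p$ be a prime not dividing $m$, and let $v$ be a valuation of $\qb$ above $p$. The letter $K$ denotes a finite extension of the fixed field of the inertia group of $v$. Thus $K$ is henselian and discretely valued, with residue field $\fb_{p}$, and it is algebraically closed in its completion $\hat{K}$. We choose a uniformizer $\varpi$ and normalize $v(\varpi)=1$. Then
\[ H^{*}(K)=\Lambda\oplus\Lambda\cdot(\varpi). \]
If $F$ is a complete valued extension of $K$, we write $f\sim f'$ when $f/f'$ is a unit of $K$ times a principal unit of $F$. In this case $f/f'$ is an $m$-th power in $F$.
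\end{Not}

\begin{Lem}\label{unif} Let $E/K$ be an elliptic curve with multiplicative reduction and Tate parameter $q\in\hat{K}$, so that $E(F)=F^{*}/q^{\zit}$ for $F$ as above.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $m\mid v(q)$. Every $a\in H^{1}(E_{\qb})=\mathrm{Hom}(E[m],\Lambda)$ lifts uniquely to a class in $H^{1}(E)$ vanishing at the origin. Its value at the point $u\in F^{*}$ is $\varphi(a)\cdot(u)$, where $\varphi:H^{1}(E_{\qb})\to\Lambda$ is the surjection $a\mapsto a(\zeta)$.
\item Suppose that $v(q)$ is even. Then $E$ has an equation $y^{2}=\xi(\xi-1)(\xi-\lambda)$ over $K$, with $v(\lambda)=v(q)/2$, such that the following holds. The points of $E(F)$ with $0<v(\xi)<v(\lambda)$ are the points $u^{\pm1}$ with $0<v(u)<v(\lambda)$, and at such a point $\xi\sim u$.
\end{enumerate}
\end{Lem}
\begin{proof} In (a), $E[m]$ is $K$-rational, and the lift is the push-out along $a$ of the torsor $[m]:E\to E$. The fiber of this torsor over $u$ is induced from the $\mu_{m}$-torsor of $m$-th roots of $u$.

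For (b), we use the coordinate
\[ X(u)=\sum_{j\in\zit}\frac{q^{j}u}{(1-q^{j}u)^{2}}-2\sum_{j\geq1}\frac{q^{j}}{(1-q^{j})^{2}} \]
on the Tate curve (\cite{Sil} Chapter V). Up to sign, every point has a parameter with $0\leq v(u)\leq v(q)/2$. The series shows that $v(X)\leq0$ if $v(u)=0$, that $v(X)\geq v(q)/2$ if $v(u)=v(q)/2$, and that $X\sim u$ in between. Modulo $q$, we have $X(-1)\equiv-1/4$ and $X(\pm\sqrt{q})\equiv\pm2\sqrt{q}$. Since units of $K$ are squares, we may take $\xi=(X-X(\sqrt{q}))/(X(-1)-X(\sqrt{q}))$.
\end{proof}

\noindent The following proposition supplies all the unramified classes that we need. The point is that the bound $m/8$ does not deteriorate as $\Gamma$ shrinks.

\begin{Prop}\label{move} Let $E_{1},E_{2},E_{3}$ be elliptic curves over a number field $k$ whose $j$-invariants have the same negative valuation, and let $A=E_{1}\times E_{2}\times E_{3}$. For every open subgroup $\Gamma\subset\Gal(\qb/k)$, there exist
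\[ \sigma\in\Gamma,\qquad \gamma\in H^{3}_{nr}(A_{\qb}),\qquad t\in H^{1}(E_{1,\qb})\otimes H^{1}(E_{2,\qb})\otimes H^{1}(E_{3,\qb}) \]
such that $\sigma\gamma-\gamma$ is the image of $t$, and $(\varphi\otimes1\otimes1)(t)$ has order divisible by $m/8$.
\end{Prop}
\begin{proof} Choose $K$ containing the fixed field of $\Gamma$, and so large that the $E_{i}$ have multiplicative reduction over $K$ with $m\mid v(q_{i})$. We work over $K$. The three integers $v(q_{i})$ are equal; write them as $8er$, where $e$ is a power of $p$ and $p\nmid r$. Then $q_{1}$ has an $r$-th root $q^{\flat}\in\hat{K}$. The quotient $E^{\flat}$ of $E_{1}$ by the torsion point $q^{\flat}$ is an elliptic curve over $K$ with Tate parameter $q^{\flat}$, and the dual isogeny $\theta:E^{\flat}\to E_{1}$ is $u\mapsto u^{r}$. Apply Lemma \ref{unif}(b) to $E^{\flat},E_{2},E_{3}$. We get equations $y_{i}^{2}=\xi_{i}(\xi_{i}-1)(\xi_{i}-\lambda_{i})$ with
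\[ v(\lambda_{1})=4e,\qquad v(\lambda_{2})=v(\lambda_{3})=4er. \]

\noindent{\em Step 1: a curve in $A$.} The equation
\begin{equation}\label{eqc} \frac{\lambda_{1}\lambda_{2}}{\lambda_{3}}\,c(c-1)=\bigl(1+\lambda_{1}(c-1)\bigr)(\lambda_{2}c-1) \end{equation}
has a root $c\in K$ with $v(c)=-2e$. Indeed, after substituting $c=\varpi^{-2e}c_{0}$, it reduces modulo $\varpi$ to $\eta c_{0}^{2}=-1$ with $\eta\neq0$, and Hensel's lemma applies. Put $a=\lambda_{2}c$ and $b=1+\lambda_{1}(c-1)$. Then $v(a)>0$ and $v(b-1)=2e$, so the six points $0,a,1,b,c,\infty$ are distinct. Set
\[ \xi_{1}=\frac{x-1}{c-1},\qquad \xi_{2}=\frac{x}{c},\qquad \xi_{3}=\frac{(b-1)x}{b(x-1)}. \]
Equation (\ref{eqc}) says that $\xi_{3}(a)=\lambda_{3}$. So $E^{\flat},E_{2},E_{3}$ become double covers of the $x$-line, branched respectively over
\[ \{1,b,c,\infty\},\qquad\{0,a,c,\infty\},\qquad\{0,a,1,b\}. \]
Each point occurs twice, and therefore $\prod_{i}\xi_{i}(\xi_{i}-1)(\xi_{i}-\lambda_{i})=\kappa R(x)^{2}$ with $\kappa\in K^{*}$ and $R\in K(x)$.

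Let $F'$ be the completion of $K(s)$ for the Gauss valuation; it has uniformizer $\varpi$ and residue field $\fb_{p}(s)$. Let $P_{1}\in E^{\flat}(F')$ be the point with parameter $\varpi^{3e}s$. At its image on the $x$-line, we have
\begin{equation}\label{vals} \xi_{1}\sim\varpi^{3e}s,\qquad x-1\sim\varpi^{e}s,\qquad \xi_{2}\sim\varpi^{2e},\qquad \xi_{3}\sim\varpi^{e}s^{-1}. \end{equation}
In particular $0<v(\xi_{i})<v(\lambda_{i})$, so that $\xi_{i}(\xi_{i}-1)(\xi_{i}-\lambda_{i})\sim\xi_{i}^{2}$ is a square in $F'$ for each $i$. It follows that $v(\kappa)$ is even, and we may assume $\kappa=1$.

Let $D$ be the smooth projective curve with function field $K(x,y_{1},y_{2})$. Putting $y_{3}=R/(y_{1}y_{2})$, we obtain a morphism
\[ D\to E^{\flat}\times E_{2}\times E_{3}\xrightarrow{\theta\times1\times1}A. \]
Let $z$ be the push-forward of $[D]$ to $A$.

\medskip\noindent{\em Step 2: a corestriction.} For $i=2,3$, choose $\alpha_{i}\in H^{1}(E_{i})$ vanishing at the origin, with $\varphi(\alpha_{i})=1$. Put
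\[ \beta=pr_{1*}(\cl(z)\cup\alpha_{2}\cup\alpha_{3})\in H^{2}(E_{1}). \]
By the projection formula, $\beta$ is the trace of $\alpha_{2}\cup\alpha_{3}$ along $D\to E_{1}$. Let $F\subset F'$ be the closure of $K(s^{r})$, so that $[F':F]=r$, and let $P\in E_{1}(F)$ be the point with parameter $\varpi^{3er}s^{r}$. The fiber of $\theta$ over $P$ is the single point $P_{1}$, with residue field $F'$. The fiber of $D\to E^{\flat}$ over $P_{1}$ consists of two $F'$-points, whose images in $E_{2}\times E_{3}$ have the form $(P_{2},P_{3})$ and $(-P_{2},-P_{3})$. The class $\alpha_{2}\cup\alpha_{3}$ has the same value at both. By (\ref{vals}) and Lemma \ref{unif}, this value is
\[ \pm(\varpi^{2e})\cup(\varpi^{e}s^{-1})=\pm2e\,(\varpi)\cup(s). \]
As $N_{F'/F}(s)=\pm s^{r}$, we conclude that
\begin{equation}\label{beta} \beta(P)=\pm4e\,(\varpi)\cup(s^{r})\in H^{2}(F). \end{equation}
The class $(\varpi)\cup(s^{r})$ has order $m$, as one sees from its residue in $H^{1}(\fb_{p}(s^{r}))$.

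\medskip\noindent{\em Step 3: the class of $z$ over $K$.} On each $E_{i}$, consider the class $1$, the classes of degree $1$ vanishing at the origin, and the class $[0]$ of the origin. Their exterior products span a graded submodule $L^{*}\subset H^{*}(A)$ that maps isomorphically onto $H^{*}(A_{\qb})$. By the Hochschild--Serre spectral sequence, $H^{*}(A)=L^{*}\oplus(\varpi)\cup L^{*}$. Write
\[ \cl(z)=l_{4}+(\varpi)\cup l_{3},\qquad l_{i}\in L^{i}, \]
and let $t_{0}$ be the component of $l_{3}$ in $H^{1}\otimes H^{1}\otimes H^{1}$.

The trace $\tr:H^{*}(E_{i})\to H^{*-2}(K)$ kills $1\cup\alpha_{i}$ and $[0]\cup\alpha_{i}$. So only those terms of $\cl(z)$ with degree $1$ in the last two factors contribute to $\beta$. Hence $\beta$ is the sum of a multiple of $[0]$ and of $(\varpi)\cup b_{1}$, where
\[ b_{1}=\pm(1\otimes\psi_{2}\otimes\psi_{3})(t_{0}),\qquad\psi_{i}=\tr(-\cup\alpha_{i}). \]
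Evaluating at $P$ gives $\beta(P)=\varphi(b_{1})\,(\varpi)\cup(s^{r})$. Comparison with (\ref{beta}) yields
\begin{equation}\label{four} (\varphi\otimes\psi_{2}\otimes\psi_{3})(t_{0})=\pm4e\in\Lambda. \end{equation}

\medskip\noindent{\em Step 4: the unramified class.} Since $[-1]$ acts on $L^{i}$ by $(-1)^{i}$, the cycle $z-[-1]^{*}z$ has class $(\varpi)\cup2l_{3}$. This class vanishes on the complement $U$ of the support of the cycle. By the Hochschild--Serre spectral sequence for $U$, the class $(\varpi)\cup2l_{3}|_{U_{\qb}}$ is zero in $H^{1}(K,H^{3}(U_{\qb}))$. View $(\varpi)$ as a surjective character of $\Gal(\qb/K)\subset\Gamma$, and choose $\sigma$ on which it takes the value $1$. Then there is $\gamma\in H^{3}(U_{\qb})$ with $\sigma\gamma-\gamma=2l_{3}|_{U_{\qb}}$.

The complement of $U$ has codimension at least $2$, so $\gamma$ is unramified on $A_{\qb}$. Every K\"unneth component of $l_{3}$ other than $t_{0}$ has a factor $[0]$, and so vanishes at the generic point. Thus $\sigma\gamma-\gamma$ is the image of $t=2t_{0}$. Since $e$ is a unit of $\Lambda$, the assertion on the order follows from (\ref{four}).
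\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
In this section all varieties are over $\qb$, and $\omega$ is a primitive cube root of unity. We need a way of letting an automorphism of order $3$ act on the cohomology of an elliptic curve without complex multiplication.

\begin{Lem}\label{cubic} Let $E$ be an elliptic curve with $j(E)\neq0$. There are a double cover $f:\tilde{E}\to E$ and an automorphism $\rho$ of $\tilde{E}$ of order $3$ such that $\tilde{E}/\rho\cong\pit^{1}$, and such that $f_{*}(\rho^{i})^{*}f^{*}$ acts on $H^{1}(E)$ by the integer $c_{i}$, where $(c_{0},c_{1},c_{2})=(2,-1,-1)$.
\end{Lem}
\begin{proof} Using a point of order $3$, write $E$ as $y^{2}+axy+y=x^{3}$. Here $a^{3}\neq27$ by smoothness, and $a\neq0$ because $j\neq0$. The degree $3$ map $y:E\to\pit^{1}$ has discriminant $y^{2}(4a^{3}y-27(y+1)^{2})$, whose second factor has two distinct roots. So its Galois closure $\tilde{E}$ has group $\mathfrak{S}_{3}$, and the quotient of $\tilde{E}$ by a $3$-cycle $\rho$ is rational. The map $f$ is the quotient by a transposition. As this transposition conjugates $\rho$ to $\rho^{2}$, the operators for $i=1$ and $i=2$ agree. On integral Betti cohomology we have $f_{*}f^{*}=2$ and $1+\rho^{*}+\rho^{2*}=0$, which gives the result.
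\end{proof}

\begin{Not}\label{not} We make the following choices, in this order.
\begin{itemize}
\item $m=72n$; $p$ is a prime not dividing $m$, and $v$ is a valuation of $\qb$ above $p$.
\item $E_{1}$ is the elliptic curve with $j$-invariant $1/p$, and $q$ is its Tate parameter. The isogeny $\pi:E'\to E_{1}$ is the one given analytically by $\git_{m}/q^{m\zit}\to\git_{m}/q^{\zit}$, $u\mapsto u$. Its kernel is generated by a point $\epsilon$ of order $m$. Since $\pi(E'[m])=\mu_{m}$, there is $\alpha\in H^{1}(E')$ with
\begin{equation}\label{pia} \varphi(\alpha)=1,\qquad\pi^{*}a=\varphi(a)\,\alpha\quad\text{for all }a\in H^{1}(E_{1}). \end{equation}
\item $C$ is the smooth projective curve
\[ w^{m}=g(\tau):=\frac{(\tau^{3}-1)(\tau^{3}+b^{3})}{(\tau^{3}+1)(\tau^{3}-b^{3})},\qquad b=1+p^{2}. \]
The class $\chi\in H^{1}(\qb(\tau))$ is the Kummer class of $h=(\tau-1)/(\tau-\omega)$. As $C\to\pit^{1}$ is totally ramified over $1$ and $\omega$, it defines a class $\chi\in H^{1}(C)$.
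\item $k$ is a number field containing $\zeta$, over which $E_{1},E',C$ are defined, and whose absolute Galois group acts trivially on $H^{1}(E')$ and $H^{1}(C)$.
\item $E_{2},E_{3}$ are elliptic curves over $k$ with $v(j(E_{i}))=v(1/p)$, such that $\Gal(\qb/k)$ acts on $E_{2}[m]\times E_{3}[m]$ through the whole of $SL_{2}(\Lambda)\times SL_{2}(\Lambda)$. They exist because this is the Galois group for a pair of curves with independent variables as $j$-invariants, and Hilbert sets are $v$-adically dense (\cite{L} Chapter 9).
\item For $i=2,3$, the cover $f_{i}:\tilde{E}_{i}\to E_{i}$ and the automorphism $\rho_{i}$ are those of Lemma \ref{cubic}.
\end{itemize}
\end{Not}

\begin{Cons}\label{cons} Since $g(-\tau)=g(\tau)^{-1}$ and $g(\omega\tau)=g(\tau)$, the surface $E'\times C$ has automorphisms
\begin{gather*} \nu(x,\tau,w)=(x+\epsilon,\tau,\zeta w),\qquad\iota(x,\tau,w)=(-x,-\tau,w^{-1}),\\ \rho(x,\tau,w)=(x,\omega\tau,w). \end{gather*}
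We have $\iota\nu\iota=\nu^{-1}$, and $\rho$ commutes with both. The group $\langle\nu\rangle$ acts freely, and $\iota$ and $\rho$ descend to the smooth surface $Y=(E'\times C)/\nu$. Let
\[ W=Y\times\tilde{E}_{2}\times\tilde{E}_{3},\qquad G=\bigl\langle(\iota,1,1),\ (\rho,\rho_{2},1),\ (\rho,1,\rho_{3})\bigr\rangle\cong\zit/2\times(\zit/3)^{2}, \]
and let $V$ be a smooth projective model of $W/G$.
\end{Cons}

\noindent We show in Section \ref{model} that $V$ can be chosen so that $V_{\cit}$ is Chow-trivial, and we assume this for now. The maps $\pi,f_{2},f_{3}$ induce a surjection $f:W\to A=E_{1}\times E_{2}\times E_{3}$. The divisor of $h$ on $Y$ is divisible by $m$, because this holds on the \'etale cover $E'\times C$. So $\chi$ is unramified on $Y$, and we may define
\[ \Phi:H^{3}_{nr}(A)\to H^{4}_{nr}(V),\qquad\Phi(\gamma)=\cores_{\qb(W)/\qb(V)}(f^{*}\gamma\cup\chi). \]
We will test the image of $\Phi$ on $Z=E'\times E_{2}\times E_{3}\times C$, using the classes
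\[ \chi_{\pm}=(1\pm\iota^{*})(6-3\rho^{*}-3\rho^{2*})\chi\in H^{1}(C). \]

\begin{Lem}\label{detect} Let $x\in H^{1}(E_{2})\otimes H^{1}(E_{3})$ and fix a sign. If $\alpha\cup x\cup\chi_{\pm}$ vanishes in $H^{4}(\qb(Z))$, then $9x=0$.
\end{Lem}
\begin{proof} Let $F$ be the completion of $\qb(s_{1},\ldots,s_{4})$ for the Gauss extension of $v$. Its value group is divisible, so its inertia group is pro-$p$ and $H^{*}(F)=H^{*}(\fb_{p}(s_{1},\ldots,s_{4}))$. Iterated residues show that $(s_{1})\cup\cdots\cup(s_{4})$ has order $m$.

Put $\tau=1+ps_{4}$. Then $v(b^{3}-1)=2v(p)$ and $v(\tau^{3}-b^{3})=v(p)$, so $g(\tau)$ is a principal unit. Hence $\tau$ lifts to a point $Q\in C(F)$. Up to constants and principal units, $h(\tau)$ is $s_{4}$, $h(\omega\tau)$ is $s_{4}^{-1}$, and the other four values $h(\pm\omega^{i}\tau)$ are $1$. Therefore
\[ \chi_{\pm}(Q)=6(s_{4})+3(s_{4})=9(s_{4}). \]
Evaluate $\alpha\cup x\cup\chi_{\pm}$ at the $F$-point of $Z$ given by the Tate parameters $s_{1},s_{2},s_{3}$ and by $Q$. By Lemma \ref{unif}(a), the result is $9(\varphi\otimes\varphi)(x)\cdot(s_{1})\cup\cdots\cup(s_{4})$. Thus $9(\varphi\otimes\varphi)$ kills the module $N$ of all $x$ satisfying the hypothesis.

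Now $N$ is stable under $\Gal(\qb/k)$. Since $SL_{2}(\Lambda)$ spans the ring of $2\times2$ matrices, $N$ is stable under every endomorphism of the free module $H^{1}(E_{2})\otimes H^{1}(E_{3})$. Every linear form on this module is the composite of an endomorphism with the surjection $\varphi\otimes\varphi$. So all linear forms vanish on $9N$, and $9N=0$.
\end{proof}

\begin{Lem}\label{order} Let $t\in H^{1}(E_{1})\otimes H^{1}(E_{2})\otimes H^{1}(E_{3})$. If $\Phi(t)=0$, then $9(\varphi\otimes1\otimes1)(t)=0$.
\end{Lem}
\begin{proof} Let $\Psi:H^{*}(\qb(V))\to H^{*}(\qb(Z))$ be restriction to the function field of $E'\times\tilde{E}_{2}\times\tilde{E}_{3}\times C$, followed by corestriction along $f_{2}\times f_{3}$. The restriction of $\Phi(t)$ to $\qb(W)$ is the sum of the $G$-translates of $f^{*}t\cup\chi$. On $H^{1}(E')$, the automorphism $\iota$ acts by $-1$ and $\rho$ acts trivially. So for $t=a_{1}\otimes a_{2}\otimes a_{3}$, Lemma \ref{cubic} gives
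\[ \Psi\Phi(t)=\sum_{\delta\in\zit/2}\ \sum_{i,j\in\zit/3}(-1)^{\delta}c_{i}c_{j}\;\pi^{*}a_{1}\cup a_{2}\cup a_{3}\cup(\iota^{\delta}\rho^{i+j})^{*}\chi. \]
The sum of the $c_{i}c_{j}$ with $i+j$ fixed is $6$ if $i+j=0$, and $-3$ otherwise. By (\ref{pia}) and linearity, we find that
\[ \Psi\Phi(t)=\alpha\cup(\varphi\otimes1\otimes1)(t)\cup\chi_{-} \]
for all $t$. Lemma \ref{detect} now applies.
\end{proof}

\noindent We can now finish the proof. Let $\ell$ be a prime dividing $n$, let $\ell^{a}$ be the $\ell$-part of $n$, and let $d$ be $\ell^{a-1}$ times the prime-to-$\ell$ part of $m$. Note that $n\nmid d$. We claim that $d\cdot H^{4}_{nr}(V)$ is infinite.

Suppose that it is finite. All the data defining $V$ and $\Phi$ descend to a number field, and each class in $H^{4}(\qb(V))$ has an open stabilizer. So there is an open subgroup $\Gamma\subset\Gal(\qb/k)$ that commutes with $\Phi$ and fixes $d\cdot H^{4}_{nr}(V)$ pointwise. Take $\sigma,\gamma,t$ as in Proposition \ref{move}. Then
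\[ \Phi(dt)=\sigma(d\,\Phi(\gamma))-d\,\Phi(\gamma)=0. \]
By Lemma \ref{order}, $9d$ kills $(\varphi\otimes1\otimes1)(t)$. But the order of this class is divisible by $m/8=9n$. So $n\mid d$, a contradiction.

By Theorem \ref{key} and the claim, $\ell^{a-1}$ times the $\ell$-primary part of $\wG(V_{\cit})$ is infinite, and the same holds for $\Griff^{3}(V_{\cit})$. Both groups have finite exponent, so they are direct sums of finite cyclic groups. Each therefore has infinitely many summands of order divisible by $\ell^{a}$. As this holds for all $\ell\mid n$, both groups contain $(\zit/n)^{\oplus\infty}$. So does $H^{4}_{nr}(V_{\cit},\zit/n)=\wG(V_{\cit})[n]$. \qed

\section{An explicit model}\label{model}
It remains to show that $W/G$ has a Chow-trivial model. The varieties below are defined over $\qb$, and their Chow groups are taken over $\cit$. Let $S$ and $T$ be the minimal resolutions of
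\[ Y/\iota\qquad\text{and}\qquad(\tilde{E}_{2}\times\tilde{E}_{3})/(\rho_{2},\rho_{3}^{-1}). \]
The automorphisms $\rho$ and $(\rho_{2},1)$ induce automorphisms of order $3$ of $S$ and $T$, both of which we denote by $\rho$. Since $G$ is generated by $(\iota,1,1)$, $(1,\rho_{2},\rho_{3}^{-1})$ and $(\rho,\rho_{2},1)$, the quotient $W/G$ is birational to the diagonal quotient $(S\times T)/\rho$.

\begin{Lem}\label{S} The surface $S$ is Chow-trivial, $\rho$ acts trivially on $CH^{*}(S)_{\qit}$, and every curve in $S^{\rho}$ is rational.
\end{Lem}
\begin{proof} The fixed points of $\iota$ and of $\rho$ on $Y$ lie over $\tau=0,\infty$. Since $g(0)=g(\infty)=1$, each of these two fibers is identified with $E'$ by setting $w=1$. On them $\iota$ acts by $-1$ and $\rho$ acts trivially. So $\iota$ has eight fixed points, all fixed by $\rho$, and $S$ is the quotient by $\iota$ of the blow-up of $Y$ at these points. The curves of $S$ over $\tau=0,\infty$ are two copies of $E'/\{\pm1\}$ and eight exceptional curves. This proves the last assertion.

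Translation by a torsion point of $E'$ acts trivially on $CH^{*}(E'\times C)_{\qit}$, because its graph differs from the diagonal by a torsion element of $\mathrm{Pic}(E'\times E')$. Hence
\[ CH^{*}(Y)_{\qit}=CH^{*}(E'\times C)_{\qit}^{\nu}=CH^{*}(E'\times\pit^{1})_{\qit}. \]
Automorphisms of $\pit^{1}$ act trivially on this group. So $\rho$ acts trivially, and the $\iota$-invariant part is $CH^{*}(\pit^{1}\times\pit^{1})_{\qit}$. The group $CH^{*}(S)_{\qit}$ is spanned by this part and by the eight exceptional curves, each of which is stable under $\rho$.
\end{proof}

\begin{Lem}\label{T} The space $CH^{*}(T)_{\qit}^{\rho}$ is finite-dimensional, and every curve in $T^{\rho}$ is rational.
\end{Lem}
\begin{proof} The surface $T/\rho$ is birational to $\tilde{E}_{2}/\rho_{2}\times\tilde{E}_{3}/\rho_{3}=\pit^{1}\times\pit^{1}$. It is thus the image of a smooth projective rational surface, which gives the first assertion. Exceptional curves of quotient singularities are rational. Any other curve in $T^{\rho}$ comes from a curve in $\tilde{E}_{2}\times\tilde{E}_{3}$ that is fixed pointwise by some $(\rho_{2}^{i},\rho_{3}^{j})\neq1$. Such a curve is $\{x\}\times\tilde{E}_{3}$ or $\tilde{E}_{2}\times\{x\}$, with $x$ a fixed point. Its image is dominated by $\tilde{E}_{3}/\rho_{3}$ or $\tilde{E}_{2}/\rho_{2}$, and so is rational.
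\end{proof}

\noindent By Lemmas \ref{basic}(a), \ref{S} and \ref{T}, the space
\[ CH^{*}(S\times T)_{\qit}^{\rho}=CH^{*}(S)_{\qit}\otimes CH^{*}(T)_{\qit}^{\rho} \]
is finite-dimensional, and each component of the fixed locus $S^{\rho}\times T^{\rho}$ is a point, $\pit^{1}$ or $\pit^{1}\times\pit^{1}$. Lemma \ref{quot} then gives a Chow-trivial resolution $V$ of $(S\times T)/\rho$. By its construction, $V$ is defined over $\qb$, hence over a number field. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{enr}}
Here we allow transcendental parameters and specialize cycles directly. Let $k$ be an algebraically closed field of characteristic $0$, let $\pi:E'\to E$ be an isogeny of elliptic curves over $k$ with kernel $\{0,\epsilon\}$, and let $k'$ be an algebraic closure of the rational function field $k(\lambda)$. Over $k'$, consider the genus $1$ curve
\[ C:\ w^{2}=(\tau^{2}-1)(\tau^{2}-(1+\lambda)^{2}) \]
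and the commuting involutions $\nu(x,\tau,w)=(x+\epsilon,\tau,-w)$ and $\iota(x,\tau,w)=(-x,-\tau,w)$ of $E'\times C$. For a suitable origin, $\iota$ is multiplication by $-1$, while $\nu$ and $\iota\nu$ have no fixed points. So $\nu$ acts freely on the Kummer surface, and the quotient $S$ is an Enriques surface; this is Lieberman's construction (see \cite{HN} \S1). Equivalently, $S$ is the minimal resolution of $Y/\iota$, where $Y=(E'\times C)/\nu$.

The curve $E'\times\{(1,0)\}$ gives an embedding $i:E_{k'}\to S$, whose normal bundle is the line bundle of order $2$ defining $\pi$. The next lemma is a variant of Schreieder's injectivity theorem (\cite{Schr} Theorem 6.1).

\begin{Lem}\label{sp} For $X$ smooth and projective over $k$, there is a homomorphism
\[ sp:CH_{1}(S\times X_{k'})\to CH_{1}(E\times X)/\pi_{*}CH_{1}(E'\times X), \]
compatible with push-forward in $X$, such that $sp(i_{*}z_{k'})=z$ for all $z\in CH_{1}(E\times X)$.
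\end{Lem}
\begin{proof} The blow-up of $Y$ at the fixed points of $\iota$ is a flat double cover of $S$. Pull-back followed by push-forward gives a map $CH_{1}(S\times X_{k'})\to CH_{1}(Y\times X_{k'})$. It sends $i_{*}z_{k'}$ to the sum of $z_{k'}$, placed over $\tau=1$, and a cycle lying over $\tau=-1$.

The substitution $\tau=1+\lambda s$, $w=\lambda y$ gives an affine model
\[ \mathcal{C}:\ y^{2}=s(s-1)(2+\lambda s)(2+\lambda+\lambda s) \]
of $C$ over $k[\lambda]_{(\lambda)}$. Let $U$ be the special fiber of $(E'\times\mathcal{C})/\nu$. Fix a place of $k'$ above $\lambda=0$. Restriction and specialization (\cite{F} \S20.3) give a map $CH_{1}(Y\times X_{k'})\to CH_{1}(U\times X)$. The closure of $\{\tau=-1\}$ misses $U$, while $\{\tau=1\}$ specializes to the section $\{s=0\}$ of $U\to E$.

The conic $y^{2}=4s(s-1)$ is the complement of a free $\nu$-orbit in $\pit^{1}$. So $U$ is the complement, in the $\pit^{1}$-bundle $(E'\times\pit^{1})/\nu\to E$, of a copy of $E'$ mapping to $E$ by $\pi$. By the localization sequence, push-forward along this bundle induces a map from $CH_{1}(U\times X)$ to $CH_{1}(E\times X)/\pi_{*}CH_{1}(E'\times X)$. The composite of the three maps has the required properties.
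\end{proof}

\noindent For isogenies of elliptic curves $\pi_{j}:E_{j}'\to E_{j}$ over $\cit$, let $Q(\pi_{1},\pi_{2},\pi_{3})$ be the quotient of $CH_{1}(E_{1}\times E_{2}\times E_{3})$ by the images of the push-forwards along $\pi_{1}\times1\times1$, $1\times\pi_{2}\times1$ and $1\times1\times\pi_{3}$.

\begin{Lem}\label{Q} There are isogenies $\pi_{j}:E_{j}'\to E_{j}$ of degree $2$, with the $j$-invariants of $E_{1},E_{2},E_{3}$ algebraically independent over $\qit$, such that $Q(\pi_{1},\pi_{2},\pi_{3})$ is an infinite group killed by $2$.
\end{Lem}
\begin{proof} Let $A$ be a product of three complex elliptic curves with algebraically independent $j$-invariants. All such products are conjugate under $\mathrm{Aut}(\cit)$. So Diaz's theorem on very general products (\cite{D2} Theorem 1.1) says that $CH_{1}(A)/2$ is infinite.

The projector $\Delta-[0\times E]-[E\times0]$, applied in each factor $E$, cuts out a summand $M$ of $CH_{1}(A)$. Its complement is a sum of summands of Chow groups of varieties of dimension at most $2$, and so is finite modulo $2$. Thus $M/2$ is infinite. Push-forward by $[2]$ in any one factor commutes with the projectors and acts on $M$ as multiplication by $2$. So $Q([2],[2],[2])$ surjects onto $M/2$, and is infinite.

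Factor each $[2]$ into two isogenies of degree $2$, and apply the exact sequence
\[ Q(\pi',\pi_{2},\pi_{3})\to Q(\pi\pi',\pi_{2},\pi_{3})\to Q(\pi,\pi_{2},\pi_{3})\to0 \]
in each variable in turn. One of the eight resulting groups is infinite. It is killed by $2$ because $\pi_{*}\pi^{*}=2$, and isogenies preserve algebraic independence of the $j$-invariants.
\end{proof}

\noindent Fix such isogenies and put $A=E_{1}\times E_{2}\times E_{3}$. Apply the construction above three times. We get fields $\cit\subset k_{1}\subset k_{2}\subset k_{3}$ and Enriques surfaces $S_{j}\supset E_{j}$ over $k_{j}$. Applying Lemma \ref{sp} to $S_{3}$, $S_{2}$ and $S_{1}$ in turn, we obtain homomorphisms
\[ CH_{1}(A)\xrightarrow{i_{*}}CH_{1}\bigl((S_{1}\times S_{2}\times S_{3})_{k_{3}}\bigr)\to Q(\pi_{1},\pi_{2},\pi_{3}) \]
whose composite is the quotient map. So the image of $i_{*}$ is not finitely generated.

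It remains to pass to very general surfaces. Enriques surfaces have unobstructed deformations, along which all line bundles extend, and their moduli space is irreducible (\cite{BHPV} Chapter VIII). So $S_{j}$ is a member of a projective family, over an irreducible $\qb$-variety $B_{j}$, that dominates the moduli space. The normal bundle of $E_{j}\subset S_{j}$ has no cohomology. After an \'etale base change, $E_{j}$ therefore extends to a family of elliptic curves in the fibers.

Put $B=B_{1}\times B_{2}\times B_{3}$. Consider the $k_{3}$-scheme parametrizing points of $B$ together with isomorphisms of the three curves with $E_{1},E_{2},E_{3}$. Because the $j$-invariants are algebraically independent, this scheme is \'etale over a field extension of the generic fiber of the $j$-invariant map $B\to\mathbb{A}^{3}_{\qb}$. Hence an irreducible component $B'$ through our point dominates $B$.

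The map $i_{*}$ is defined for every fiber over $B'$. By specialization, its kernel at the geometric generic point is contained in its kernel at our point. So $CH_{1}$ of the geometric generic fiber is not finitely generated. As an abstract scheme, this fiber is isomorphic to the fiber over any point of $B(\cit)$ that is generic over $\qb$. Thus a very general product of three Enriques surfaces has $CH_{1}$ not finitely generated. Such a product is Chow-trivial (\cite{D1} Example 2.2), so its Griffiths group is infinite by Lemma \ref{basic}. \qed

\section{Remarks on the proof of Theorem \ref{main}}
We return to the notation of Section \ref{proof}.

\begin{Rem} The fourfold $V$ also violates the integral Hodge conjecture in degree $4$. Take $x\in H^{1}(E_{2})\otimes H^{1}(E_{3})$ of order $m$, and consider $\cores(f^{*}x\cup\chi)\in H^{3}_{nr}(V)$. The computation in Lemma \ref{order} shows that $\Psi$ sends this class to $x\cup\chi_{+}$. By Lemma \ref{detect}, its order is divisible by $m/9$. By \cite{CTV} Th\'eor\`eme 3.9, the group $H^{3}_{nr}(V)$ is the $m$-torsion of the cokernel of $\cl:CH^{2}(V_{\cit})\to H^{4}(V_{\cit},\zit(2))$. So this cokernel has an element of order $n$.
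\end{Rem}

\begin{Rem} Every cycle on $V_{\cit}$ is algebraically equivalent to one defined over $\qb$. By Lemma \ref{basic}(b), it follows that $CH^{3}(V_{\qb})=CH^{3}(V_{\cit})$, so the infinite torsion is already present over $\qb$. However, the curves of Proposition \ref{move} are constructed over fields that are more and more ramified at $p$ as $\Gamma$ shrinks. The argument therefore says nothing against the expected finite generation of Chow groups over a fixed number field.
\end{Rem}

\end{document}
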